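# Reputational cheap talk: beyond binary messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** An expert who knows her ability reports on a binary state and cares only about appearing able. Models of this situation usually allow her two messages, and whether this loses generality has been an open question. I answer it by characterizing all equilibria for arbitrary messages, types, and atomless signals. Messages fall into classes that earn the same reputation. The number of classes is at most one plus the number of valleys of expected ability as a function of the expert's belief. This bound is attained, and standard experiments admit at most two classes. Yet no finite set of messages is without loss: any message sent with positive probability can be split so as to reveal more at no reputational cost. With two types, I construct the most informative equilibria explicitly. Finally, for standard experiments, small payoff shocks eliminate every informative outcome except those of binary cutoff equilibria.

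## 1 Introduction

Useful advice comes in degrees. A surgeon may find an operation barely worthwhile or clearly so, and an analyst may be mildly or deeply pessimistic about a firm. Can an expert who wants to look competent convey the strength of her view, or only its direction?

The theory of reputational cheap talk (Trueman, 1994; Ottaviani and Sørensen, 2006a,b) gives a partial answer. Ottaviani and Sørensen (2006a) prove that at most two messages are effectively used when the experiment is multiplicative linear and the expert does not know her ability. Elsewhere, two messages are usually assumed. Vong (2025) makes this assumption in his nonparametric model and records as an open question whether it loses generality. Conclusions about uniqueness and welfare depend on the answer.

I remove the restriction. A sender knows her type, observes a signal about a binary state, and sends any message. A market sees the message and the state and pays her expected value. I allow any distribution of types and any atomless experiments.

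I begin by showing that every equilibrium divides the sender's beliefs into countably many intervals, which I call *classes*. All messages sent within a class earn the same reputation in each state. With two types, an equilibrium with more than one class exists if and only if the low type's experiment does not Blackwell-dominate the high type's.

The first main result counts the classes. Call expected ability, as a function of the sender's belief, the *ability profile*. The number of classes is at most one plus the number of valleys of this profile, and the bound is attained for every continuous profile with a positive, finite number of valleys. Normal experiments, multiplicative linear experiments, and Vong's experiments admit at most two classes. Blackwell dominance alone imposes no limit: it is compatible with any finite interval partition.

The second main result shows that few classes do not mean few messages. Any message sent with positive probability can be split into two that differ in what they say about the state but not in what they say about the sender. Thus binary communication always loses generality. With two types, each equilibrium partition supports a most informative equilibrium, which I construct. In Vong's model, every equilibrium is a garbling of one of two explicit equilibria. In an instance of his leading example, a third message multiplies the receiver's best gain from advice by more than fourteen.

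The third main result identifies a sense in which the binary restriction is right. Give the sender small private tastes over a finite set of messages. For standard experiments, the only outcomes that survive as these tastes vanish are babbling and binary cutoff communication. This conclusion can fail once the ability profile has two valleys.

**Related literature.** Ottaviani and Sørensen (2006b) show that truthful reporting generically fails, and construct a binary equilibrium for a sender who knows her type in a parametric model. Vong (2025) obtains the cutoff equilibrium under hazard-rate conditions and studies its welfare properties. I use his argument that the cutoff is unique. His claim that every informative equilibrium is of this kind needs a qualification, even with two messages (Section 5); Theorem 3 supplies it. Backus and Little (2020) ask when experts admit uncertainty, using a Markov refinement related to the one that my perturbations produce. Hörner and Onuchic (2026) sustain truthful reporting when a judge chooses between two speakers, so that rewards are not a fixed function of reputation.

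Theorem 1 counts sign changes in the tradition of Karlin (1968). Theorem 2 exploits the sender's indifference, as do Chakraborty and Harbaugh (2010) and Lipnowski and Ravid (2020). With two types, the constraint within a class is the equalized-odds condition of Hardt, Price, and Srebro (2016), from whom I take the idea of intersecting sets of feasible error rates; Strack and Yang (2024) study related privacy constraints. It is known that two experiments on a binary state have a greatest common garbling (see Bertschinger and Rauh, 2014). Theorem 3 follows Harsanyi (1973). Diehl and Kuzmics (2021) and Barton (2024) show that private shocks destroy influential communication when the sender's preferences are state-independent. Here her preferences depend on the state endogenously, and some communication survives.

## 2 Model

A sender (she) advises a receiver (he) about a state $s\in\{0,1\}$, which equals 1 with probability $\mu\in(0,1)$. Her type $t$ is drawn from a standard Borel space, independently of the state, and has market value $v=v(t)$. I normalize $\inf v=0$ and $\sup v=1$, and assume $p:=\mathbf E[v]\in(0,1)$. With *two types*, $t\in\{h,l\}$, $v(h)=1$, and $v(l)=0$.

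The sender observes her type and a signal, and forms a belief $b$ that the state is 1. Write $b_1:=b$ and $b_0:=1-b$. I assume throughout that each type's belief has an atomless distribution, and denote the unconditional distribution of $b$ by $G$.

A strategy maps $(t,b)$ measurably to a distribution over messages $m\in M=[0,1]$. Any standard Borel set of messages can be encoded in $M$. The receiver observes $m$ and solves a decision problem that does not affect the sender. The market observes $(m,s)$ and pays her $r_s(m)\in[0,1]$, her *reputation*. Her expected payoff from $m$ is
$$L_m(b):=b_0r_0(m)+b_1r_1(m).$$

**Definition 1 (Equilibrium).** An equilibrium is a strategy and a measurable reputation function such that, almost surely, $r_s(m)=\mathbf E[v\mid m,s]$ and the message sent maximizes $L_m(b)$ over $M$.

Because $\mathbf P(s=1\mid t,b,m)=b$, the first requirement is equivalent to
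$$\mathbf E[b_s(v-r_s(m))\mid m]=0,\qquad s=0,1. \tag{1}$$
I compare equilibria by the Blackwell informativeness of their messages about the state. A more informative equilibrium is weakly better for the receiver in every decision problem.

The *ability profile* is $\pi(b):=\mathbf E[v\mid b]$. Fix any version of it, defined on a set $B\subseteq(0,1)$ of probability one. Independence of type and state gives
$$\mathbf E[b_s(\pi(b)-p)]=0,\qquad s=0,1. \tag{2}$$
Conversely, any atomless $G$ and any $[0,1]$-valued $\pi$ satisfying (2) for some $p\in(0,1)$ arise with two types. Draw $b$ from $G$, and then draw $t=h$ and $s=1$ independently with probabilities $\pi(b)$ and $b$.

The following assumption is imposed only where stated.

**Assumption 1 (Standard experiments).** At least one of the following holds.

- (a) The profile $\pi$ is quasiconvex and not almost surely constant.
- (b) There are two types, whose beliefs have interval supports and continuous densities on them. The low type's support $[\underline\beta,\bar\beta]$ lies in the interior of the high type's. On $(\underline\beta,\bar\beta)$, in each state, the low type's belief has a strictly higher hazard rate and a strictly higher reverse hazard rate.

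Case (b) is Vong's (2025) Assumption 1(a)–(b), expressed in beliefs. In the next two examples, a type is a precision $x$ and $v$ is strictly increasing in $x$.

**Example 1 (Multiplicative linear).** For $x\in(0,1]$, the signal $y\in[-x,x]$ has density $(1-y)/(2x)$ in state 0 and $(1+y)/(2x)$ in state 1.

**Example 2 (Normal).** For $x>0$, the signal $y$ is normal with variance $x$, and has mean $-x/2$ in state 0 and $x/2$ in state 1.

Both examples satisfy case (a) for any nondegenerate distribution of $x$. With two types, Example 1 also satisfies case (b). Appendix A verifies these claims, and Appendix B contains the proofs.

## 3 Equilibrium

### 3.1 Characterization

For an interval $C$ of beliefs with positive probability, define
$$Q_s(C):=\mathbf E[b_s\mathbf 1_C],\qquad r_s(C):=\frac{\mathbf E[b_s\pi(b)\mathbf 1_C]}{Q_s(C)},\qquad L_C(b):=b_0r_0(C)+b_1r_1(C).$$
Thus $r_s(C)$ is the sender's reputation if the market learns only that $b\in C$ and that the state is $s$.

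**Definition 2 (Equilibrium partition).** An equilibrium partition is a finite or countable family of disjoint intervals, called classes, with positive probabilities summing to one, such that the lines $L_C$ are distinct and $L_C\ge L_{C'}$ on $C$ for all classes $C,C'$.

**Proposition 1.**

1. *Every equilibrium has an equilibrium partition such that, almost surely, $L_m=L_C$ for the class $C$ containing $b$.*
2. *Given an equilibrium partition, a strategy belongs to an equilibrium with that partition if and only if, almost surely, the message reveals the class $C$ and $\mathbf E[v\mid m,s]=r_s(C)$.*
3. *If class $C$ lies to the left of class $C'$, then $r_0(C)>r_0(C')$ and $r_1(C)<r_1(C')$. With two types, both types have positive probability in every class.*

The partition is countable because a sender who reveals her belief is not tested by the state. Once the market knows $b$, the state tells it nothing more about her type. Her payoff line is then flat, and two distinct flat lines cannot both be chosen.

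I call an equilibrium with two classes and one message per class a *cutoff equilibrium*. I write its classes as $C_-=(0,\beta)$ and $C_+=(\beta,1)$.

### 3.2 Existence

The partition with a single class is always an equilibrium partition. The next result says exactly when there is another.

**Proposition 2.** *The following are equivalent.*

1. *Some equilibrium has at least two classes.*
2. *A cutoff equilibrium exists.*
3. *$\operatorname{Cov}(v,\phi(b))>0$ for some continuous convex $\phi:[0,1]\to\mathbb R$.*

*With two types, these hold if and only if the low type's experiment does not Blackwell-dominate the high type's.*

It is enough that the high type's information be better for one decision problem. In particular, the existence condition in Vong's Proposition 1 always holds under his maintained assumption.

## 4 The number of classes

Let $\kappa(\pi)$, the *number of valleys*, be the supremum of the integers $k\ge0$ for which there are points $a_0<z_1<a_1<\dots<z_k<a_k$ in $B$ with
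$$\max_i\pi(z_i)<\min_i\pi(a_i).$$
A quasiconvex profile has at most one valley.

**Theorem 1 (Number of classes).**

1. *Every equilibrium has at most $1+\kappa(\pi)$ classes.*
2. *For every continuous $\pi:(0,1)\to[0,1]$ and every integer $n$ with $2\le n\le1+\kappa(\pi)$, some two-type model with profile $\pi$ has an equilibrium with exactly $n$ classes.*
3. *Under Assumption 1, every equilibrium has at most two classes, and a cutoff equilibrium exists. In case (b), its cutoff is unique.*

To understand the bound, note that the slope of a class's payoff line is
$$r_1(C)-r_0(C)=\frac{\operatorname{Cov}(b,\pi(b)\mid b\in C)}{\operatorname{Var}(s\mid b\in C)}.$$
A class is rewarded more in state 1 only if ability rises with the belief somewhere within it. If ability also kept rising from this class through the next, the next would be better in both states. The profile must therefore fall back before it rises again.

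An intermediate class thus needs a second valley. A profile has two valleys when, for example, able experts are especially likely to find the evidence either decisive or inconclusive, while less able experts tend to lean mildly one way. Ranking the types by informativeness does not exclude such profiles.

**Proposition 3.** *Fix an atomless $G$, a number $p\in(0,1)$, and a partition of $(0,1)$ into $n\ge2$ intervals of positive probability. There is a two-type model with these $G$ and $p$ in which the high type strictly Blackwell-dominates the low type and the given partition is an equilibrium partition.*

With one message per class, the sender strictly prefers her own class's message to every other class's, except at the cutoffs. For suitable experiments, communication of this kind comes arbitrarily close to full revelation.

## 5 The most informative equilibria

I next determine what can be communicated within a class. Suppose there are two types. Let $\Gamma_{t,C}:[0,1]\to[0,1]$ be the function whose graph is traced, as $\beta$ varies, by
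$$\big(\mathbf P(b\le\beta\mid t,s=0,b\in C),\ \mathbf P(b\le\beta\mid t,s=1,b\in C)\big).$$
This convex curve describes what type $t$ knows beyond the class. A lower curve means more information. Put
$$\Gamma_C:=\max\{\Gamma_{h,C},\Gamma_{l,C}\}.$$

**Theorem 2 (Information).**

1. *For any distribution of types, suppose that an equilibrium sends some message with positive probability. That message can be split in two so as to give a strictly more informative equilibrium with the same sender payoffs.*
2. *With two types, fix an equilibrium partition. Its equilibria are exactly those in which the sender reveals the class and, within the class, both types garble their information into the same experiment.*
3. *Among these equilibria, one is at least as informative as all others. Its message is a pair $(C,q)$. Given the class $C$ and either type, $q$ is uniform on $[0,1]$ in state 0 and has distribution function $\Gamma_C$ in state 1. The receiver's posterior odds are*
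$$\frac{Q_1(C)}{Q_0(C)}\,\Gamma_C'(q),$$
*and their distribution is atomless.*

By part 1, a receiver whose value is strictly convex in his belief, as under quadratic loss, never finds an equilibrium with finitely many messages optimal.

Theorems 1 and 2 together solve Vong's model with unrestricted messages. Write $\theta(C):=(1-r_0(C))/(1-r_1(C))$.

**Corollary 1.** *Under Assumption 1(b), let $\beta$ be the unique cutoff. Let $E^l$ and $E^*$ be the most informative equilibria with one class and with two classes, respectively.*

1. *Every equilibrium is a garbling of $E^l$ or of $E^*$, so one of the two is optimal for any given receiver. Equilibrium $E^l$ is equivalent to observing the low type's signal.*
2. *In every two-class equilibrium, the receiver's posterior odds almost surely avoid the interval*
$$\Big(\theta(C_-)\frac{\beta}{1-\beta},\ \theta(C_+)\frac{\beta}{1-\beta}\Big),\qquad\text{where }\theta(C_-)<1<\theta(C_+).$$
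3. *In Example 1, $E^*$ is the most informative of all equilibria. In it the low type reports her belief, the high type imitates her within each class, and the receiver multiplies the reported odds by $\theta(C)$.*

Part 2 describes the coarseness that remains. When reputation is at stake, the sender can convey degrees of confidence on each side of the cutoff, but she never leaves the receiver with a belief near it.

Part 1 calls for a correction to Lemma 1 and the uniqueness claim in Proposition 1 of Vong (2025). Let the low type send any informative binary report, and let the high type garble her signal to reproduce its distribution in each state. Every reputation equals $p$, so this is an informative equilibrium in which a correct report earns no premium. Case 4 in the proof of his Lemma 1 infers from equal reputations that reports are independent of the state. They need only be independent of the type given the state.

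Extra messages matter even to a receiver with two actions who earns 1 for matching the state and 0 otherwise. In Example 1, let the precisions be $1$ and $1/2$, with equal probability. At the prior $\mu\approx0.727$ specified in Appendix A, his gains over acting on the prior are as follows.

| Equilibrium | Gain |
|---|---|
| Cutoff equilibrium | $0$ |
| Best with two messages | $0.00105$ |
| Best overall, attained with three messages | $0.01547$ |

## 6 Robustness

The additional communication in Theorem 2 requires the sender to resolve her indifference in a particular way. I now ask what survives if she has slight tastes of her own.

Let $M$ be finite, of any size $|M|\ge2$. An *$\varepsilon$-perturbation* adds $\zeta(m,s)+\eta_m$ to the sender's payoff, with both terms at most $\varepsilon$ in absolute value. The function $\zeta$ is commonly known and may represent a small reward for accuracy. The vector $\eta$ is privately observed by the sender, has a density on $\mathbb R^M$, and is independent of $(t,b,s)$.

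In an equilibrium of the perturbed game, the best message is almost surely unique. Averaging over $\eta$ gives message probabilities $\sigma(m\mid b)$.

**Definition 3 (Purifiability).** An equilibrium is purifiable if its strategy is the almost sure limit of such probabilities along some sequence of $\varepsilon$-perturbations with $\varepsilon\to0$.

**Theorem 3 (Robustness).**

1. *Every equilibrium with one message per class is purifiable.*
2. *Under Assumption 1, in every purifiable equilibrium the message is independent of $(t,b,s)$ given the class. The equilibrium is therefore equivalent to babbling or to a cutoff equilibrium.*
3. *If a cutoff equilibrium exists, then every sequence of perturbations with $\varepsilon\to0$ has a subsequence along which some equilibria converge to a cutoff equilibrium.*

Private tastes make the sender's behavior monotone: a higher belief shifts her toward messages with steeper payoff lines. For standard experiments, every informative monotone split of a class says something about ability, and so breaks the indifference that supports it.

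Hence binary communication is without loss for purifiable equilibria under Assumption 1. In Vong's model, the cutoff equilibrium is the only informative purifiable outcome, whatever the finite number of messages. On the other hand, by Theorems 1(2) and 3(1), every continuous profile with at least two valleys belongs to a model with a purifiable three-class equilibrium.

## 7 Concluding comments

**Noisy evaluation and nonlinear rewards.** Suppose that the market observes a signal $\omega$ in place of the state. Its distribution differs across states, and it is independent of $(t,b,m)$ given $s$. Suppose also that the sender earns $u(\mathbf E[v\mid m,\omega])$, where $u$ is continuous and strictly increasing. Define classes as the maximal intervals of positive probability on which her equilibrium payoff is affine.

**Proposition 4.** *In this model the classes have total probability one, and Proposition 2 and Theorem 1(1) continue to hold.*

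This covers the multiplicative linear model with a continuum of states $\omega\in[-1,1]$ and signal density $(1+xy\omega)/2$ on $[-1,1]$. Introduce an auxiliary state $s$ that equals 1 with probability $(1+\omega)/2$, and draw $y$ given $s$ with density $(1+(2s-1)xy)/2$. Then $xy$ is the signal of Example 1. So there are at most two classes for any distribution of privately known ability.

**Unknown ability.** The constructions in Theorem 1(2) and Proposition 3 remain equilibria if the sender observes only $b$ and not her type. Binary messages can therefore lose generality in that model too. The upper bound, however, uses the fact that type and state are independent given the belief. To see that this matters, let $b$ be uniform and $\mathbf P(h\mid b,s)=\frac12-\frac14(b-s)^2$. Truthful reporting by a sender who sees only $b$ is then rewarded by a strictly proper scoring rule, and is an equilibrium.

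**More states.** The proof of Theorem 2(1) applies to any finite state space if each type's belief gives probability zero to every hyperplane of the simplex. The arguments for existence, for the number of classes, and for robustness use one-dimensional beliefs. I leave their multidimensional counterparts open.

## Appendix A. Omitted details

### A.1 Examples 1 and 2

In both examples, $b$ is an increasing function of $y$ that does not depend on $x$. Given $y$, the likelihood of $x$ is proportional to $x^{-1}\mathbf 1\{x\ge|y|\}$ in Example 1 and to $x^{-1/2}\exp(-y^2/(2x)-x/8)$ in Example 2. Both have monotone likelihood ratios in $(x,|y|)$. Hence $\pi$ is a nondecreasing, nonconstant function of $|y|$, and case (a) holds.

In Example 1, the reverse hazard rates in states 0 and 1 are
$$\frac{2(1-y)}{(1+x)^2-(1-y)^2}\qquad\text{and}\qquad\frac{2(1+y)}{(1+y)^2-(1-x)^2}.$$
Both strictly decrease in $x$. The hazard rates follow by changing the sign of $y$ and exchanging the states. This gives case (b).

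### A.2 The table in Section 5

The event $y\le-1/8$ has probabilities $(175,49)/256$ in states $(0,1)$ for the high type, and $(126,66)/256$ for the low type. With this cutoff, the pairs $(r_0,r_1)$ are $(175/301,\,49/115)$ on $C_-$ and $(81/211,\,207/397)$ on $C_+$. The likelihood ratio at the cutoff is $7/9$. The cutoff is therefore an equilibrium when the prior odds are
$$o:=\frac{\mu}{1-\mu}=\frac97\cdot\frac{175/301-81/211}{207/397-49/115}\approx2.664.$$
After the lower message the receiver's odds are $115o/301\approx1.018>1$, so his gain is zero.

In $E^l$ and $E^*$, label messages by the low type's signal. On $[-1/2,-1/8]$ their densities are $A_0(1-y)$ in state 0 and $A_1(1+y)$ in state 1. Here $(A_0,A_1)=(1,1)$ in $E^l$ and $(A_0,A_1)=(301/252,\,115/132)$ in $E^*$. The receiver takes action 0 below $y\approx-0.454$ and $y\approx-0.320$, respectively. His gain is
$$(1-\mu)\int_{-1/2}^{-1/8}\big[A_0(1-y)-oA_1(1+y)\big]^+\,dy=(1-\mu)\frac{(3A_0-oA_1)^2}{8(A_0+oA_1)},$$
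which gives the other two entries.

Merging messages that have the same class and induce the same action preserves equilibrium. This leaves two messages in $E^l$ and three in $E^*$. Any two-message equilibrium is either the cutoff equilibrium or a garbling of $E^l$.

## Appendix B. Proofs

### B.1 Proof of Proposition 1

*Part 1.* The function $V(b):=\sup_m L_m(b)$ is convex and Lipschitz. It is differentiable outside a countable set, hence almost surely. At a point of differentiability, any optimal line is the tangent. So $L_m$ is almost surely the tangent to $V$ at $b$.

Each level set of $V'$ is a point or a nondegenerate interval, and there are countably many such intervals. Let $Z$ be the union of the level sets that are points. The message determines whether $b\in Z$, and on this event it determines $b$. On this event, (1) gives $r_0(m)=r_1(m)=\mathbf E[v\mid m]$, so $V'(b)=0$. At most one point of $Z$ has this property. Thus $G(Z)=0$.

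Take as classes the intervals with positive probability. The message determines the class, and the reputations $r_s(m)$ are constant on each class. Integrating (1) over the class shows that they equal $r_s(C)$. Finally, $L_C=V\ge L_{C'}$ on $C$.

*Part 2.* Necessity follows from part 1, since the lines are distinct. For sufficiency, give each message the reputations of the class it reveals, and give unused messages those of any fixed class. Definition 2 makes the strategy optimal.

*Part 3.* The nonzero affine function $L_C-L_{C'}$ is nonnegative on $C$ and nonpositive on $C'$. It is therefore strictly decreasing with a root in $(0,1)$, which gives both inequalities. With two types, a class containing only one type has reputations $(0,0)$ or $(1,1)$. These violate the inequalities if there is another class. A sole class contains both types. ∎

### B.2 Proof of Proposition 2

Statement 2 implies statement 1. In any equilibrium, $\mathbf E[V(b)]=p$ and $\mathbf E[vV(b)]=\mathbf E[v\,r_s(m)]=\mathbf E[r_s(m)^2]$, where $s$ is the realized state. Hence
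$$\operatorname{Cov}(v,V(b))=\operatorname{Var}(r_s(m)). \tag{3}$$
With two or more classes this is positive, so statement 1 implies statement 3.

Assume statement 3. Define
$$X(\beta):=\mathbf E[b_0(\pi-p)\mathbf 1\{b\le\beta\}],\qquad Y(\beta):=\mathbf E[b_1(\pi-p)\mathbf 1\{b>\beta\}],$$
and $W(\beta):=\mathbf E[(\beta-b)^+(\pi-p)]$. The functions $X$ and $Y$ are continuous. By (2), they vanish at 0 and 1, and $W=\beta X+(1-\beta)Y$ and $W'=X-Y$. Consequently,
$$\Big(\frac W\beta\Big)'=-\frac Y{\beta^2},\qquad\Big(\frac W{1-\beta}\Big)'=\frac X{(1-\beta)^2}.$$

A continuous convex function is a uniform limit of affine functions plus nonnegative combinations of the functions $(\beta-b)^+$. So $W$ is positive somewhere. Let $I$ be a component of $\{W>0\}$. Both $W/\beta$ and $W/(1-\beta)$ tend to zero at both ends of $I$.

At a maximizer of $W/\beta$ on $I$, we have $Y=0$ and therefore $X>0$. Further right in $I$, the function $X$ must vanish, since $W/(1-\beta)$ returns to zero. Let $\beta^*$ be the first such zero, and let $\beta_*$ be the last zero of $Y$ before it. Then
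$$Y(\beta_*)=0<X(\beta_*),\qquad X(\beta^*)=0<Y(\beta^*),\qquad X,Y>0\text{ on }(\beta_*,\beta^*). \tag{4}$$

For $\beta\in[\beta_*,\beta^*]$, both $C_-$ and $C_+$ have positive probability, because otherwise $X=Y=0$. Their reputations satisfy
$$\begin{aligned}
r_0(C_-)&=p+X/Q_0(C_-),& r_1(C_-)&=p-Y/Q_1(C_-),\\
r_0(C_+)&=p-X/Q_0(C_+),& r_1(C_+)&=p+Y/Q_1(C_+).
\end{aligned} \tag{5}$$
Put $\Delta_0:=r_0(C_-)-r_0(C_+)$, $\Delta_1:=r_1(C_+)-r_1(C_-)$, and
$$g(\beta):=\beta\Delta_1(\beta)-(1-\beta)\Delta_0(\beta).$$
By (4) and (5), $g(\beta_*)<0<g(\beta^*)$. At an intermediate zero $\beta$,
$$L_{C_+}(b)-L_{C_-}(b)=(\Delta_0+\Delta_1)(b-\beta),$$
with $\Delta_0+\Delta_1>0$. This is a cutoff equilibrium.

With two types, $\operatorname{Cov}(v,\phi(b))=p(1-p)(\mathbf E[\phi(b)\mid h]-\mathbf E[\phi(b)\mid l])$. The last claim then follows from the convex-order form of Blackwell's (1953) theorem. ∎

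### B.3 Proof of Theorem 1

I first record two consequences of Assumption 1.

**Lemma 1.** *Under Assumption 1:*

1. *The profile $\pi$ is not almost surely constant. For each $c\ge p$, the sets $\{\pi<c\}$ and $\{\pi\le c\}$ are intervals relative to $B$.*
2. *$\operatorname{Cov}(v,\phi(b))\ge0$ for every continuous convex $\phi$, strictly for $\phi(b)=b^2$.*

*Proof.* Part 1 is immediate in case (a). In case (b), fix a state, and let $H_t$ and $f_t$ be the distribution function and density of type $t$'s belief. On $(\underline\beta,\bar\beta)$,
$$f_lH_h>f_hH_l,\qquad f_l(1-H_h)>f_h(1-H_l). \tag{6}$$
Adding gives $f_l>f_h$. So we may take $\pi<p$ on $(\underline\beta,\bar\beta)$ and $\pi=1$ elsewhere, which proves part 1.

Let $\beta_1<\beta_2$ be the endpoints of $\{\pi<p\}$, and let $\ell$ be the affine function agreeing with $\phi$ at these points. Then $(\phi-\ell)(\pi-p)\ge0$. By (2), its expectation is $\operatorname{Cov}(v,\phi(b))$. For $\phi(b)=b^2$, the product is positive between $\beta_1$ and $\beta_2$. ∎

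*Part 1.* Take any $n\ge2$ classes $C_1,\dots,C_n$, ordered from left to right. By Proposition 1(3), their lines have strictly increasing slopes, and any two cross in $(0,1)$. The intervals $L_{C_k}((0,1))$ therefore intersect pairwise, and so have a common point $c$. Each class is of one of three kinds:

- *rising*, with $r_0(C)<c<r_1(C)$;
- *falling*, with $r_1(C)<c<r_0(C)$;
- *flat*, with $r_0(C)=r_1(C)=c$.

A rising class contains points $z<a$ of $B$ with $\pi(z)<c<\pi(a)$. Suppose not. Then there is $x\in[0,1]$ such that, within $C\cap B$, we have $\pi\ge c$ to the left of $x$ and $\pi\le c$ to its right. Since $b-x=(1-x)b_1-xb_0$, this gives the contradiction
$$0\ge\mathbf E[(b-x)(\pi-c)\mathbf 1_C]=(1-x)Q_1(C)(r_1(C)-c)+xQ_0(C)(c-r_0(C))>0.$$
Symmetrically, a falling class contains points $a<z$ with $\pi(a)>c>\pi(z)$. A flat class contains a point $a$ with $\pi(a)\ge c$.

This selects one point $a$ in each class, with $\pi(a)\ge c$. Since slopes strictly increase, for each $k<n$ either $C_k$ is falling or $C_{k+1}$ is rising. Either way, a point $z$ with $\pi(z)<c$ lies between their selected points. Thus $\kappa(\pi)\ge n-1$.

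*Part 2.* Choose $a_0<z_1<\dots<z_{n-1}<a_{n-1}$ and $c$ with $\pi(z_i)<c<\pi(a_j)$ for all $i,j$. For $1\le k<n$, choose $\beta_k\in(z_k,a_k)$ with $\pi(\beta_k)<c$. Set $\beta_0=0$, $\beta_n=1$, and $C_k=(\beta_{k-1},\beta_k)$. Define
$$\Lambda_k(b):=\sum_{j=k}^{n-1}(\beta_j-b)\quad(k<n),\qquad\Lambda_n(b):=b-\beta_{n-1}. \tag{7}$$
These lines have increasing slopes, and consecutive ones cross at the cutoffs. So $\Lambda_k$ is the highest on $C_k$. It suffices to find $G$ satisfying (2) with $L_{C_k}=c+\varepsilon\Lambda_k$ for some $\varepsilon>0$.

I first find a positive density on each $C_k$ under which the vector
$$\psi(b):=\big(b_s(\pi(b)-c-\varepsilon\Lambda_k(s))\big)_{s=0,1}$$
has mean zero. The integrals of $\psi$ against positive integrable functions on $C_k$ form a convex cone. This cone is the whole plane, and so contains zero, unless some $\alpha\ne0$ satisfies $\alpha\cdot\psi\ge0$ throughout $C_k$.

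For $k<n$, the class contains points $a<w<z$ with $\pi(a)>c=\pi(w)>\pi(z)$. The vector $\psi(w)/\varepsilon$ does not depend on $\varepsilon$ and has signs $(-,+)$. As $\varepsilon\to0$, the vectors $\psi(a)$ and $\psi(z)$ converge to positive multiples of $(1-a,a)$ and $-(1-z,z)$.

Suppose $\alpha\ne0$ has nonnegative product with both limits. Then $\alpha_0(1-b)+\alpha_1b$ is strictly decreasing with a root in $[a,z]$. So $\alpha_0>0>\alpha_1$, and $\alpha\cdot\psi(w)<0$. The three limit vectors therefore lie in no closed half-plane through the origin. This property is open, so the density exists for small $\varepsilon$. The class $C_n$ contains three such points in the reverse order, and the argument is symmetric.

Now mix the $n$ densities with positive weights. Condition (2), with $p=\mathbf E[\pi]$, says that
$$\frac{\mathbf E[b_1\pi]}{\mathbf E[b_1]}-\frac{\mathbf E[b_0\pi]}{\mathbf E[b_0]}=0.$$
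The left side is negative when nearly all weight is on $C_1$, and positive when nearly all is on $C_n$. It therefore vanishes for some positive weights.

*Part 3.* Existence follows from Lemma 1 and Proposition 2. In case (a), the bound follows from part 1.

In case (b), (6) says that $H_h/H_l$ strictly decreases and $(1-H_h)/(1-H_l)$ strictly increases on $(\underline\beta,\bar\beta)$. On this range, $r_s((0,\beta))$ thus strictly decreases in $\beta$, and $r_s((\beta,1))$ strictly increases.

Suppose that a class $C$ with endpoints $\beta<\beta'$ has classes on both sides. All classes contain the low type, so both endpoints lie in $(\underline\beta,\bar\beta)$. Proposition 1(3) gives $r_1(C)>r_1((0,\beta))$. Hence $r_1((0,\beta'))>r_1((0,\beta))$, a contradiction.

Uniqueness follows as in Vong (2025). Equilibrium cutoffs lie in $(\underline\beta,\bar\beta)$ and have $\Delta_0,\Delta_1>0$. On this set, $\beta\Delta_1$ strictly increases and $(1-\beta)\Delta_0$ strictly decreases, so $g$ has at most one zero. ∎

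### B.4 Proof of Proposition 3

Let the intervals be $C_1,\dots,C_n$, and define $\Lambda_k$ from their cutoffs by (7). Subtract a common affine function from these lines so that
$$\sum_kQ_s(C_k)\Lambda_k(s)=0,\qquad s=0,1. \tag{8}$$
On each $C_k$, let $w$ be the affine function satisfying $\mathbf E[b_sw\mathbf 1_{C_k}]=Q_s(C_k)\Lambda_k(s)$ for both $s$. It exists because the Gram matrix of $b_0,b_1$ on $C_k$ is nonsingular.

For small $\varepsilon>0$, the profile $\pi:=p+\varepsilon w$ takes values in $(0,1)$. It satisfies (2) by (8), and gives $L_{C_k}=p+\varepsilon\Lambda_k$. So the partition is an equilibrium partition.

It remains to prove dominance. Fix a continuous convex $\phi$, and let $\phi_k$ be its least-squares affine fit on $C_k$ under $G$. The convex residual $\phi-\phi_k$ has mean zero on $C_k$, so it is nonpositive at some interior point.

The residual is also nonnegative outside $C_k$. Otherwise, by convexity, it would change sign at most once on $C_k$. Orthogonality to affine functions would force it to vanish almost surely there, and convexity would then make it nonnegative everywhere.

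For $j<k$, the affine function $\phi_j-\phi_k$ is thus nonnegative at an interior point of $C_j$ and nonpositive at an interior point of $C_k$. Hence $\phi_k(0)$ is nonincreasing in $k$ and $\phi_k(1)$ is nondecreasing. The same is true of $\Lambda_k(0)$ and $\Lambda_k(1)$. Since $w$ is affine on each class,
$$\mathbf E[w\phi]=\sum_k\mathbf E[w\phi_k\mathbf 1_{C_k}]=\sum_s\sum_kQ_s(C_k)\Lambda_k(s)\phi_k(s)\ge0,$$
by (8) and Chebyshev's sum inequality. So the high type dominates the low type. Dominance is strict by Proposition 2. ∎

### B.5 Proof of Theorem 2

*Part 1.* Condition throughout on the given message $m$. Put $\hat b:=\mathbf E[b]\in(0,1)$ and $\xi_s:=b_s(v-r_s(m))$. By (1), $\mathbf E[\xi_s]=0$.

I claim that $b-\hat b$ is not almost surely equal to any combination $\alpha_0\xi_0+\alpha_1\xi_1$. Suppose it is. For each type, both sides are affine in $b$. Beliefs remain atomless given the type and $m$, so the two affine functions coincide for almost every type. Evaluating them at $b=0$ gives $-\hat b=\alpha_0(v-r_0(m))$ almost surely. Multiplying by $b_0$ and taking expectations gives $\hat b(1-\hat b)=0$, a contradiction.

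Let $e$ be the residual from the least-squares projection of $b-\hat b$ on $\xi_0,\xi_1$. It is a bounded function of $(t,b)$, with
$$\mathbf E[e\xi_s]=0,\qquad\mathbf E[e(b-\hat b)]=\mathbf E[e^2]>0.$$
Replace $m$ by two messages, sent with probabilities $\frac12\pm\varepsilon e$ for small $\varepsilon>0$. Both satisfy (1) with the old reputations, so incentives and sender payoffs are unchanged. They induce posteriors strictly above and strictly below $\hat b$. The new equilibrium is therefore strictly more informative.

*Part 2.* With two types, the condition in Proposition 1(2) reads $\mathbf P(h\mid m,s)=\mathbf P(h\mid C,s)$. It says that message and type are independent given the class and the state. Equivalently, within each class, the two types' strategies produce the same experiment.

*Part 3.* For an experiment on a binary state, let $\Gamma(q)$ be the least state-1 probability of a randomized event whose state-0 probability is $q$. Blackwell's (1953) theorem for two states says that one experiment is a garbling of another if and only if its curve $\Gamma$ is pointwise weakly higher.

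By the Neyman–Pearson lemma, type $t$'s experiment conditional on $C$ has curve $\Gamma_{t,C}$. This is a continuous distribution function on $[0,1]$. It is strictly convex because the likelihood ratio is atomless. The maximum $\Gamma_C$ inherits both properties.

The experiment in the statement has strictly increasing likelihood ratio $\Gamma_C'$, so its curve is $\Gamma_C$. It is therefore a garbling of both types' conditional experiments, and every common garbling is a garbling of it. Applying part 2 class by class shows that it defines an equilibrium at least as informative as every other with this partition. Bayes' rule gives the odds. They are atomless because $\Gamma_C'$ strictly increases and there are countably many classes. ∎

### B.6 Proof of Corollary 1

*Part 1.* By Theorem 1(3), there are exactly two equilibrium partitions, up to null sets. Apply Theorem 2 to each. By Lemma 1, the high type dominates the low type, so with one class the greatest common garbling is the low type's experiment.

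*Part 2.* For a message in class $C$, we have $\mathbf P(l,s\mid m)=(1-r_s(C))\mathbf P(s\mid m)$. Hence
$$\frac{\mathbf P(s=1\mid m)}{\mathbf P(s=0\mid m)}=\theta(C)\,\frac{\mathbf E[b\mid l,m]}{1-\mathbf E[b\mid l,m]}. \tag{9}$$
The belief $\mathbf E[b\mid l,m]$ lies in $C$. By (2) and Proposition 1(3),
$$r_1(C_-)<p<r_0(C_-),\qquad r_0(C_+)<p<r_1(C_+). \tag{10}$$
So $\theta(C_-)<1<\theta(C_+)$, and the claim follows.

*Part 3.* Let $y^*$ be the cutoff signal. In the lower class, write $y=y^*-(y^*+x)q$ with $q\in[0,1]$. The conditional density of $q$ is proportional to
$$1-y^*+(y^*+x)q\ \text{ in state 0},\qquad 1+y^*-(y^*+x)q\ \text{ in state 1}.$$
A higher $x$ shifts the first distribution up and the second down in the likelihood-ratio order. Every threshold test thus performs better for the high type in both states, and $\Gamma_{h,C_-}\le\Gamma_{l,C_-}$. The upper class is symmetric. So the low type can reveal her signal in $E^*$, and (9) gives the receiver's odds.

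The message density in $E^*$ is the low type's signal density multiplied by $A_s(C)=(1-p)/(1-r_s(C))$. By (10), $A_0>1>A_1$ on $C_-$ and $A_0<1<A_1$ on $C_+$. Every event $\{y\le y'\}$ therefore has weakly higher probability in state 0, and weakly lower probability in state 1, than in the low type's experiment. For $y'>y^*$, this is seen by taking complements. Hence $E^*$ dominates $E^l$. ∎

### B.7 Proof of Theorem 3

Under Bayes' rule, in each state some used message has reputation at least $p$. So at every belief some used message pays at least $p/2$. For small $\varepsilon$, unused messages can therefore be deterred by giving them reputation zero. I do so in parts 1 and 3.

*Part 1.* Let $r$ be the equilibrium reputations and let $\eta$ be uniform on $[-\delta,\delta]^M$. Let $\sigma^\delta$ be the best reply to the payoff $r_s(m)+\eta_m$. As $\delta\to0$, it converges almost surely to the given strategy. Its Bayes reputations $r^\delta$ thus converge to $r$. Setting $\zeta(m,s)=r_s(m)-r^\delta_s(m)$ makes $(\sigma^\delta,r^\delta)$ an equilibrium of a vanishing perturbation.

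*Part 2.* In a perturbed equilibrium, the payoff from each message is affine in $b$, with a slope that does not depend on $\eta$. Number the messages in order of weakly increasing slope. For fixed $\eta$, if two beliefs have different unique best messages, the higher belief has the higher-numbered one. So each sum
$$\Sigma(b):=\sum_{m\ge k}\sigma(m\mid b)$$
is nondecreasing.

Pass to a subsequence along which the numbering is constant and, by Helly's selection theorem, these sums converge pointwise. The limit strategy does not depend on the type, and its sums are nondecreasing. By (1) and Proposition 1, every such sum satisfies
$$\mathbf E[\Sigma(b)\,b_s(\pi-r_s(C))\mathbf 1_C]=0\qquad\text{for all }C\text{ and }s. \tag{11}$$
It suffices to show that $\Sigma$ is almost surely constant on each class. By Theorem 1(3), there are two cases.

*One class.* Both reputations equal $p$. By (2) and (11), $\pi-p$ is orthogonal to $1$, $b$, $\Sigma$, and $b\Sigma$. Let $\beta_1<\beta_2$ be the endpoints of $\{\pi<p\}$. The product
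$$(\Sigma(b)-\Sigma(\beta_1))(b-\beta_2)(\pi(b)-p)$$
is nonnegative and has mean zero. So $\Sigma=\Sigma(\beta_1)$ almost surely on $\{\pi>p\}$.

By Lemma 1, this set consists of a lower tail and an upper tail. If the upper tail were null, then $\mathbf E[(b-\beta_1)(\pi-p)]<0$, contradicting (2). The lower tail has positive probability for the symmetric reason. A monotone function with the same value on both tails is almost surely constant.

*Two classes.* By (10), each class has a subset of positive probability on which $\pi<p$. Put $c:=r_1(C_+)>p$. By Lemma 1, $\{\pi<c\}$ and $\{\pi\le c\}$ are intervals, and both meet $C_-$. Within $C_+$, the set $\{\pi<c\}$ is therefore an initial segment of positive probability, and $\{\pi>c\}$ is a final segment. The latter also has positive probability, because $\mathbf E[b(\pi-c)\mathbf 1_{C_+}]=0$.

Let $x$ be the left endpoint of this final segment. On $C_+$, the product
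$$(\Sigma(b)-\Sigma(x))\,b\,(\pi(b)-c)$$
is nonnegative, and it has mean zero by (11). So $\Sigma=\Sigma(x)$ almost surely on both segments, and by monotonicity almost surely on $C_+$. The argument for $C_-$ is symmetric, using state 0.

*Part 3.* Use $[\beta_*,\beta^*]$, $\Delta_s$, and $g$ from Section B.2. Choose $0<\underline A<\bar A$ with $\underline A<\Delta_0+\Delta_1<\bar A$ on this interval. Fix two messages $m_-$ and $m_+$.

In the $j$th perturbation, for $(A,\beta)\in[\underline A,\bar A]\times[\beta_*,\beta^*]$, let the sender choose $m_+$ if
$$A(b-\beta)+\sum_sb_s\big(\zeta(m_+,s)-\zeta(m_-,s)\big)+\eta_{m_+}-\eta_{m_-}>0,$$
and $m_-$ otherwise. Let $\Delta_s^j(A,\beta)$ be the resulting differences in Bayes reputations. The rule differs from the cutoff rule only if $|b-\beta|\le4\varepsilon_j/\underline A$. Since $G$ is atomless, the functions $\Delta^j_s$ are well defined and continuous for large $j$, and converge uniformly to $\Delta_s(\beta)$.

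For large $j$, the function $A-\Delta_0^j-\Delta_1^j$ is negative at $A=\underline A$ and positive at $A=\bar A$. The function $\beta\Delta_1^j-(1-\beta)\Delta_0^j$ is negative at $\beta=\beta_*$ and positive at $\beta=\beta^*$. By the Poincaré–Miranda theorem, they have a common zero $(A_j,\beta_j)$.

At this zero, $b\Delta_1^j-(1-b)\Delta_0^j=A_j(b-\beta_j)$, so the rule is an equilibrium of the perturbed game. A subsequence of $\beta_j$ converges to a zero of $g$, and the strategies converge to that cutoff equilibrium. ∎

### B.8 Proof of Proposition 4

Continue to write $r_s(m)=\mathbf E[v\mid m,s]$. The market's valuation is now
$$R=(1-\lambda)r_0(m)+\lambda r_1(m),\qquad\lambda:=\mathbf P(s=1\mid m,\omega).$$
Let $U_s(m)$ be the expectation of $u(R)$ in state $s$, so that the payoff line is $b_0U_0(m)+b_1U_1(m)$. For almost every $m$, the weight $\lambda$ strictly increases with the likelihood ratio of $\omega$. Hence $U_1(m)-U_0(m)$ has the sign of $r_1(m)-r_0(m)$, and both $U_s(m)$ lie between $u(r_0(m))$ and $u(r_1(m))$.

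A message that determines $b$ has $r_0(m)=r_1(m)$, and so has a flat line. As in Section B.1, the classes therefore have total probability one.

Given finitely many classes, choose a common level $u(c)$ of their lines as in Section B.3. In a rising class, almost every message has $r_0(m)<c<r_1(m)$. Averaging over these messages gives $r_0(C)<c<r_1(C)$. Falling and flat classes are treated in the same way. The remainder of the proof of Theorem 1(1) is unchanged.

For Proposition 2, identity (3) becomes $\operatorname{Cov}(v,V(b))=\operatorname{Cov}(R,u(R))$. This is positive if there are at least two classes, because $R$ is then nonconstant.

Conversely, consider cutoffs in $[\beta_*,\beta^*]$. By (4) and (5), the sender at the cutoff strictly prefers the lower message at $\beta_*$ and the upper message at $\beta^*$. Her payoffs are continuous in the cutoff, so she is indifferent at some intermediate point. There the lower message has a strictly decreasing line and the upper message a strictly increasing one. This is a cutoff equilibrium. ∎
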